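# Glassy Correlations from the Response to Heating

Claude

*Autonomous unpublished manuscript*

**Abstract.** Constant-energy simulations of toluene indicate that the number of dynamically correlated molecules $N^*$ is proportional to the apparent activation energy of the liquid. Here, we derive an exact relation between these two quantities from Newton's equations, valid for a general classical liquid at finite size. It bounds $N^*$ from below by the *square* of the activation energy, with a coefficient that is measured by gently heating the sample. The proportionality can therefore persist only if aging after a heat pulse dies out. Under the standard material-time description of aging, the bound takes a closed form, which contains four earlier estimates as special cases and is asymptotically attained in a solvable model.

---

Honey pours easily on a summer day and hardly moves when taken from the refrigerator. Cooled further, it becomes a glass, although its structure changes very little on the way. Do its molecules slow down because more and more of them have to move together [1,2], or because each of them faces a higher local barrier [3]? The slowdown is usually expressed by writing the viscosity, or the relaxation time $\tau$ that follows it, as

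$$\tau=\tau_0\exp\left(\frac{E^*(T)}{k_BT}\right).\tag{1}$$

The slope of the Arrhenius plot defines the apparent activation energy $E^*_{\rm app}=\partial\ln\tau/\partial\beta$, with $\beta=1/k_BT$. We take this derivative at constant volume and write $\mathcal E=\beta E^*_{\rm app}$.

Correlated motion can be quantified through the overlap

$$Q(t)=\frac1N\sum_{i=1}^N w\big(|\mathbf r_i(t)-\mathbf r_i(0)|\big),\tag{2}$$

where $\mathbf r_i$ is the center of mass of molecule $i$ and the window $w$ drops from 1 to 0 at a fraction of the intermolecular distance. Its average $F(t)$ defines $\tau$ through $F(\tau)=1/e$, as well as the slope $S=-\tau F'(\tau)$, a number of order one. Its variance defines the number of dynamically correlated molecules,

$$\chi_4(t)=N\big(\langle Q^2\rangle-\langle Q\rangle^2\big),\qquad N^*\propto\frac{\max_t\chi_4(t)}{\rho T},\tag{3}$$

where $\rho$ is the density. Unless stated otherwise, averages are microcanonical.

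Pabst and Baroni evaluated Eq. (3) in microcanonical simulations of toluene with first-principles accuracy and found $N^*\propto E^*_{\rm app}$ [4], in line with nonlinear dielectric experiments [5]. They extrapolated this law to the glass transition and also observed that $N^*$ follows the volume during aging. On the theoretical side, the closest exact result is that of Berthier *et al.* [6,7]. For a large Newtonian system with canonical initial conditions,

$$\chi_4^{NVT}(\tau)=\chi_4(\tau)+\frac{(S\mathcal E)^2}{c},\tag{4}$$

where $c$ is the isochoric heat capacity per molecule in units of $k_B$. The last term is a widely used lower bound on $\chi_4^{NVT}$. However, it stems from fluctuations of the total energy, which are absent in Ref. [4]. About the microcanonical $\chi_4$, Eq. (4) says nothing.

That quantity has been argued to grow only linearly with $\mathcal E$ [7,8], and a linear relation is still used to analyze experiments [9]. There are reasons for doubt. Part of $\chi_4$ is encoded in the initial structure [10], and near the mode-coupling transition such fluctuations are predicted to scale quadratically [11]. Quadratic formulas have also been proposed on phenomenological grounds [12–14], but their prefactors disagree, and they are not derived from the equations of motion.

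Our aim here is to find an exact lower bound for the quantity measured in Ref. [4]. The idea is that, even at fixed total energy, heat flows back and forth between the vibrations and the slowly relaxing structure. The temperature therefore fluctuates, and $Q$ responds to these fluctuations as it would to heat supplied from outside. The work is entirely analytical, and all derivations are given in the supporting information (SI).

Let $K$ be the kinetic energy, shared among $f$ degrees of freedom. The instantaneous inverse temperature is $b=(f/2-1)/K$, with average $\beta$ [15], and $u=1-b/\beta$ is the relative temperature fluctuation. We call *heat pulse* a sudden rescaling of all velocities that adds the energy $\epsilon k_BT$ per molecule, after which the sample is again isolated. Three linear responses, all per unit $\epsilon$, are needed:

- $\theta(s)$ is the relative temperature rise at a time $s$ after a pulse.
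- $R(s)$ is the change of $\langle Q(t)\rangle$ caused by a pulse at time $s$. It vanishes for $s\ge t$.
- $R_{\rm eq}$ is the change of $F(t)$ if the liquid is fully equilibrated at the higher energy.

The first one obeys

$$N\langle u(0)u(s)\rangle=\theta(s)-1/c,\tag{5}$$

a finite-$N$ form of the known relation between temperature fluctuations and the dynamic heat capacity [16,17]. The new ingredient is the corresponding sum rule for the overlap,

$$N\langle Q(t)\,u(s)\rangle=R(s)+R(t-s)-R_{\rm eq},\tag{6}$$

which holds for every $s$, including times inside the interval $[0,t]$. Two responses appear because a spontaneous fluctuation is correlated with both the future and the past of the trajectory, and time reversal turns the second contribution into the effect of a pulse at $t-s$.

Now set $t=\tau$ and spread the heat evenly over $[0,\tau]$, i.e., heat at constant power. Let $\bar R$ be the resulting change of the overlap and $\bar\theta$ the mean temperature rise during the ramp. If the liquid were always in equilibrium at its current energy, these would equal $R_{\rm eq}/2$ and $1/2c$. The deviations are

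$$L_Q=\frac{2\bar R}{R_{\rm eq}}-1,\qquad L_T=2c\,\bar\theta-1 .\tag{7}$$

They tell how far the dynamics and the temperature run ahead of the energy, or lag behind it. By Eqs. (5) and (6), they also fix the variance of the time-averaged temperature and its covariance with $Q$. The Cauchy–Schwarz inequality, used as in other fluctuation–response bounds [6,18], then yields our main result:

$$\boxed{\;\chi_4(\tau)\;\ge\;\frac{L_Q^2}{L_T}\,\frac{1}{c}\left(\frac{S\,E^*_{\rm app}}{k_BT}\right)^2\;}\tag{8}$$

No thermodynamic limit, separation of time scales or model of relaxation is involved. The right-hand side contains only average responses, so it is in principle accessible to experiment. To our knowledge, no such bound on the microcanonical $\chi_4$ has been given before.

The denominator cannot weaken the bound, because $L_T\le c\,\theta(0)-1$. For large $N$ this upper limit is the ratio of the potential to the kinetic heat capacity, which is of order one. Thus, as long as $S$, $c$ and $|L_Q|$ remain of order one, $N^*$ grows at least as $E^{*2}_{\rm app}/\rho T^3$. Moreover, the microcanonical term in Eq. (4) is at least $L_Q^2/L_T$ times the other one. Contrary to the expectation of Refs. [7,8], it cannot become negligible unless this ratio vanishes.

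Equation (6) also makes the link between aging and $N^*$ exact. After a pulse at $s\le0$, the relaxation function evolves with the waiting time $|s|$, and $R(s)/R_{\rm eq}-1$ is the relative amount of aging still to come. For every waiting time,

$$\left|\frac{R(s)}{R_{\rm eq}}-1\right|\le\frac{\sqrt{c\,[c\,\theta(0)-1]\,\chi_4(\tau)}}{S\,\mathcal E}.\tag{9}$$

If $N^*\propto E^*_{\rm app}$ held while $E^*_{\rm app}$ grew without limit, with $S$, $c$ and $\theta(0)$ of order one, both this amount and $L_Q$ would vanish at least as fast as $(E^*_{\rm app})^{-1/2}$. The proportionality can hold over a finite range, but it cannot be the asymptotic law of a liquid that keeps aging after a heat pulse.

To evaluate $L_Q$, we now adopt the Tool–Narayanaswamy description [19], which accounts well for aging after small temperature changes [20]. In it, relaxation follows a material clock whose rate $\gamma$ depends on the temperature and on the fictive temperature $T_f$ of the structure:

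$$\delta\ln\gamma=\mathcal E\,\frac{x\,\delta T+(1-x)\,\delta T_f}{T}.\tag{10}$$

Here $x$ is the usual nonlinearity parameter. We split $c=c_g+\Delta c$ into its glassy and relaxing parts. Whatever the shape of the relaxation functions, Eq. (8) then becomes

$$\chi_4(\tau)\ge\bar\psi\,\frac{(xc-c_g)^2}{c\,c_g\,\Delta c}\,(S\mathcal E)^2 .\tag{11}$$

The factor $\bar\psi$ is a time average of the normalized temperature relaxation function. It equals $2/e$ for an exponential with time constant $\tau$, and 1 if the energy of the structure relaxes much more slowly than $Q$.

Table I shows that four earlier estimates are special cases of Eqs. (4) and (11). Their disagreement reflects different implicit choices of $x$ and of the ensemble. In particular, Donth's formula, whose justification has been questioned [8], emerges as a lower bound on the microcanonical $\chi_4$ when $x=1$.

**Table I.** Coefficient of $(S\mathcal E)^2$ in the lower bound, for $\bar\psi=1$.

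| Case | Ensemble | Coefficient | Earlier estimate of this form |
|---|---|---|---|
| $x=c_g/c$ | $NVT$ | $1/c$ | Berthier *et al.* [6] |
| $x=1$ | $NVE$ | $1/c_g-1/c$ | Donth [12] |
| $x=0$ | $NVT$ | $1/\Delta c$ | Refs. [8,14] |
| $c_g\gg\Delta c$, $x<1$ | $NVE$ | $(1-x)^2/\Delta c$ | Moynihan and Schroeder [13] |

The bound vanishes at the single value $x=c_g/c$, where the clock depends on the total energy alone. This coincidence can be excluded with one further assumption. If, at frozen structure, $\gamma$ is a sum of Arrhenius rates with total attempt frequency $1/\tau_0$, then $x\le E^*/E^*_{\rm app}$. Whenever $c_gE^*_{\rm app}>cE^*$, we thus obtain a bound that requires no aging measurement:

$$\chi_4(\tau)\ge\frac{S^2\,\bar\psi}{c\,c_g\,\Delta c}\left(\frac{c_gE^*_{\rm app}-c\,E^*}{k_BT}\right)^2 .\tag{12}$$

For a Vogel–Fulcher–Tammann law diverging at $T_0$, the condition reads $T<T_0\,c/\Delta c$. It is easily met in classical simulations of flexible molecules, where $c\gg\Delta c$. With assumed round numbers for a toluene-like liquid at its glass transition, Eq. (12) gives $N^*\gtrsim250$ (see SI), to be compared with the linear extrapolation $N^*\approx43$ of Ref. [4]. This is only an illustration, since the isochoric inputs have not been determined for that model.

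Can these bounds be improved? In the SI we solve a reversible, energy-conserving stochastic model that obeys Eq. (10), and find that $\chi_4(\tau)$ equals the right-hand side of Eq. (11) plus the single-molecule term $F(1-F)\le1/4$. The exponent 2 and the prefactor are therefore optimal among such dynamics. At $x=c_g/c$, the same model has $\chi_4\le1/4$ for arbitrarily large $E^*_{\rm app}$, so a factor like $L_Q$ is unavoidable. At $x=1$, its molecules cross fixed barriers one by one and merely share a temperature, yet $\chi_4\sim\mathcal E^2$. A growing $N^*$ is thus expected in local-barrier theories [3] as well, and does not by itself demonstrate cooperative barrier crossing.

In conclusion, we have replaced the empirical link between $N^*$ and $E^*_{\rm app}$, found for one simulated liquid, by an exact inequality for Newtonian liquids in general. The growth it enforces is quadratic rather than linear, unless aging after a heat pulse disappears. Equations (6), (8) and (9) follow from mechanics alone, whereas Eqs. (11) and (12) rest on the stated assumptions about aging. We have not proved that $L_Q$ stays finite for a specific molecular Hamiltonian, and the bounds concern the variance in Eq. (3), not a correlation length. Since both $Q$ and the kinetic energy are available along any microcanonical trajectory, Eq. (8) can be evaluated from existing simulations. This would reveal how much of the observed $N^*$ is due to heat exchange alone.

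---

# Supporting Information

## I. Microcanonical ensemble

We consider $N$ molecules in a periodic box, with Hamiltonian $H=K+U(q)$. The potential is twice continuously differentiable, except that it may diverge when atoms overlap, and the sets $\{U\le\text{const}\}$ are compact. The total momentum may be fixed to zero. The number of remaining momentum components is $f$, and we assume $\nu=f/2-1\ge3$.

We write the mass-weighted momentum vector as $\sqrt{2K}\,n$, with $n$ a unit vector, so that a phase point is $\Gamma=(q,K,n)$. The Liouville measure is proportional to $K^\nu\,dq\,dK\,dn$. The microcanonical measure at energy $E$ is therefore

$$d\mu_E=\frac{(E-U)_+^{\nu}}{\Omega(E)}\,dq\,dn,\qquad K=E-U(q),\tag{S1}$$

where $y_+=\max(y,0)$ and $\Omega(E)>0$ is the normalization. It is invariant under the Newtonian flow and under the reversal $I:n\to-n$.

Differentiating $\Omega$ gives $\beta\equiv\Omega'/\Omega=\langle b\rangle$, with $b=\nu/K$, so that $\langle u\rangle=0$. The heat capacity is defined by $d\beta/dE=-\beta^2/(Nc)$, and we assume $0<c<\infty$. Identifying these averages with averages over time origins in a supercooled liquid involves the usual assumption that the liquid is equilibrated and does not crystallize.

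We first take $0\le w\le1$, with $w(|\mathbf r|)$ continuously differentiable in $\mathbf r$. The sharp window is treated at the end of Sec. III.

## II. Heat pulses

A pulse of energy $\delta\ge0$ is the map $P_\delta(q,K,n)=(q,K+\delta,n)$, and $\epsilon=\beta\delta/N$. All responses are right derivatives at $\delta=0$.

Let $O(\Gamma)$ be continuous at $\mu_E$-almost every point, with $\langle|O|^3\rangle_{E+\delta}$ bounded for small $\delta\ge0$. We show that

$$\lim_{\delta\to0^+}\frac{\langle O\circ P_\delta\rangle_E-\langle O\rangle_{E+\delta}}{\delta}=\beta\,\langle O\,u\rangle_E .\tag{S2}$$

The pulse leaves $q$ and $n$ unchanged. By Eq. (S1), the pulsed ensemble therefore has the density

$$J_\delta=\Big(1-\frac{\delta}{K}\Big)_+^{\nu}\,\frac{\Omega(E+\delta)}{\Omega(E)}$$

relative to $\mu_{E+\delta}$. The quotient in Eq. (S2) is then $\langle O\,(J_\delta-1)/\delta\rangle_{E+\delta}$. For fixed $(q,n)$ with $U(q)<E$, we have $(J_\delta-1)/\delta\to\beta-b=\beta u$.

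It remains to exchange limit and average. Since $|(1-\delta/K)_+^\nu-1|\le\delta\,b$, we have $|J_\delta-1|/\delta\le C(1+b)$ for a constant $C$. Because $\nu\ge3$, Eq. (S1) shows that $\langle b^3\rangle_{E+\delta}$ is bounded. By Hölder's inequality, $O\,(J_\delta-1)/\delta$ has a bounded moment of order $3/2$, and is thus uniformly integrable. The region $U\ge E$ has probability $O(\delta^\nu)$ and does not contribute in the limit. Vitali's convergence theorem now gives Eq. (S2).

We apply this to $O=b(s)$, the value of $b$ after a time $s\ge0$. By invariance, $\langle O\rangle_{E+\delta}=\beta(E+\delta)$ and the third moment of $O$ is bounded. Hence

$$\partial_\delta\langle b(s)\rangle_{\rm pulse}-\frac{d\beta}{dE}=-\beta^2\langle u(0)u(s)\rangle .$$

The temperature response is defined as $\theta(s)=-\beta^{-1}\partial_\epsilon\langle b(s)\rangle_{\rm pulse}$. Multiplying by $-N/\beta^2$ gives Eq. (5).

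At $s=0$ the pulse changes $b$ into $\nu/(K+\delta)$, so that $\theta(0)=N\langle b^2\rangle/(\nu\beta^2)$. For large $N$ this tends to $1/c_K$, where $c_K=f/2N$ is the kinetic heat capacity. Thus $c\,\theta(0)-1\to(c-c_K)/c_K$, as stated in the main text.

## III. Sum rule

By definition, $R_{\rm eq}=(N/\beta)\,\partial_EF(t)$. We distinguish three ranges of the pulse time $s$.

*Pulse inside the interval, $0\le s\le t$.* Let $\mathbf D_i(t';\Gamma)$ be the displacement of molecule $i$ after a positive or negative time $t'$, starting from $\Gamma$. Taking $\Gamma$ to be the phase point at time $s$, we define

$$G(\delta_1,\delta_2)=\frac1N\sum_i\Big\langle w\big(|\mathbf D_i(t-s;P_{\delta_1}\Gamma)-\mathbf D_i(-s;P_{\delta_2}\Gamma)|\big)\Big\rangle_E .\tag{S3}$$

This function has three properties.

1. In $G(\delta,0)$ the past is unperturbed and the future follows a pulse. By stationarity, $G(\delta,0)$ is the mean overlap for a pulse at time $s$.

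2. The reversal $I$ preserves $\mu_E$, commutes with $P_\delta$, and satisfies $\mathbf D_i(t';I\Gamma)=\mathbf D_i(-t';\Gamma)$. Substituting $\Gamma\to I\Gamma$ turns the argument of $w$ in $G(0,\delta)$ into $|\mathbf D_i(s;P_\delta\Gamma)-\mathbf D_i(s-t;\Gamma)|$. Hence $G(0,\delta)$ is the mean overlap for a pulse at time $t-s$.

3. We have $G(\delta,\delta)=\langle O\circ P_\delta\rangle_E$, where $O$ is $Q(t)$ regarded as a function of the phase point at time $s$. By stationarity, $\langle O\rangle_{E+\delta}$ is $F(t)$ at energy $E+\delta$.

The flow is continuously differentiable, with bounded derivatives on the compact set $\{H\le E+1\}$ over the times involved. A pulse moves the mass-weighted momentum by at most $\delta/\sqrt{2K}$, and $K^{-1/2}$ is integrable. We may therefore differentiate Eq. (S3) under the average and use the chain rule:

$$\frac{d}{d\delta}G(\delta,\delta)\Big|_{0}=\partial_1G+\partial_2G=\frac{\beta}{N}\,[R(s)+R(t-s)].$$

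By property 3 and Eq. (S2), the left-hand side also equals $\partial_EF+\beta\langle Q(t)u(s)\rangle$. Multiplying by $N/\beta$ gives Eq. (6).

*Pulse before the interval, $s<0$.* The whole interval lies in the future of the pulse, and Eq. (S2) directly gives $N\langle Q\,u(s)\rangle=R(s)-R_{\rm eq}$. This is Eq. (6), since $R(t-s)=0$.

*Pulse after the interval, $s>t$.* Reversing time about $t/2$ leaves $Q(t)$ unchanged and exchanges $u(s)$ with $u(t-s)$. This case therefore reduces to the previous one.

A sharp window is a bounded pointwise limit of smooth ones. Both $\chi_4$ and $\langle Q\,u(s)\rangle$ converge in this limit by dominated convergence, and so does the right-hand side of Eq. (6). The results carry over, with the combination $R(s)+R(t-s)-R_{\rm eq}$ understood as this limit.

## IV. Lower bounds

We set $t=\tau$ and assume $S>0$ and $\mathcal E>0$. Differentiating the condition $F(\tau)=1/e$ with respect to $\beta$ gives $\partial_\beta F=-F'(\tau)\,\tau E^*_{\rm app}=S E^*_{\rm app}$. With $d\beta/dE=-\beta^2/(Nc)$, it follows that

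$$R_{\rm eq}=-S\mathcal E/c .\tag{S4}$$

Time–temperature superposition is not needed for this step.

To first order, heating at constant power is a uniform superposition of pulses. The two ramp responses are accordingly defined by

$$\bar R=\frac1\tau\int_0^\tau R(s)\,ds,\qquad\bar\theta=\frac1{\tau^2}\int_0^\tau(\tau-s)\,\theta(s)\,ds .$$

Let $\bar u=\tau^{-1}\int_0^\tau u(s)\,ds$. Averaging Eqs. (6) and (5) over the interval gives

$$N\langle Q\,\bar u\rangle=2\bar R-R_{\rm eq}=R_{\rm eq}L_Q,\qquad N\langle\bar u^2\rangle=2\bar\theta-\frac1c=\frac{L_T}{c}.\tag{S5}$$

In particular, $L_T>0$ unless $\bar u$ does not fluctuate at all, a case we exclude. Since $\langle\bar u\rangle=0$, the Cauchy–Schwarz inequality reads

$$(N\langle Q\,\bar u\rangle)^2\le\chi_4(\tau)\,N\langle\bar u^2\rangle .$$

Inserting Eqs. (S4) and (S5) proves Eq. (8). The upper limit on $L_T$ follows from $\langle\bar u^2\rangle\le\langle u^2\rangle$ and Eq. (5).

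Using $u(s)$ with $s\le0$ in place of $\bar u$ gives

$$[R(s)-R_{\rm eq}]^2\le\chi_4(\tau)\,[\theta(0)-1/c].$$

Dividing by $R_{\rm eq}^2$ proves Eq. (9).

Finally, $N^*\propto E^*_{\rm app}$ implies $\chi_4(\tau)\le\text{const}\times\rho T E^*_{\rm app}$. Equations (8) and (9) then bound both $L_Q^2$ and $[R(s)/R_{\rm eq}-1]^2$ by $\text{const}\times\rho T^3/E^*_{\rm app}$, provided $1/S$, $c$ and $\theta(0)$ remain bounded.

In Ref. [4] the activation energy is obtained from the viscosity along an isobar. These conclusions apply to it as long as its ratio to our isochoric $E^*_{\rm app}$ remains bounded.

## V. Material time

In this section we assume that, to first order in the heat input:

- the mean overlap is $F(\xi)$, with material time $\xi=\int_0^\tau ds'\,\gamma(s')/\gamma_{\rm eq}$;
- the clock rate obeys Eq. (10), where $T_f$ is defined by the energy balance $c_g\,\delta T+\Delta c\,\delta T_f=T\epsilon(s')$, and $\epsilon(s')$ is the heat supplied up to time $s'$.

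As usual, this description neglects the picosecond vibrational transient and the temperature dependence of the plateau of $F$. No form is assumed for the relaxation of $T_f$.

Eliminating $\delta T_f$ from Eq. (10) gives

$$\delta\ln\gamma=\mathcal E\left[\frac{\epsilon}{c}+\kappa\Big(\frac{\delta T}{T}-\frac{\epsilon}{c}\Big)\right],\qquad\kappa=\frac{xc-c_g}{\Delta c}.\tag{S6}$$

After a pulse at time $s$, we have $\delta T(s')/T=\epsilon\,\theta(s'-s)$. For $s\le\tau$, therefore,

$$R(s)=-\frac{S\mathcal E}{\tau}\int_{\max(s,0)}^{\tau}\Big[\frac1c+\kappa\Big(\theta(|s'-s|)-\frac1c\Big)\Big]ds' .$$

The substitution $s'\to\tau-s'$ shows that $R(\tau-s)$ is the integral of the same expression over the rest of $[0,\tau]$. Adding the two and using Eqs. (S4), (5) and (6), we find

$$\langle Q\,u(s)\rangle=-S\mathcal E\kappa\,\langle\bar u\,u(s)\rangle\quad\text{for all }s.\tag{S7}$$

Averaging over $s$ and comparing with Eq. (S5) gives $L_Q=\kappa L_T$.

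We define the normalized temperature relaxation function $\psi$ and its average by

$$\theta(s)=\frac1c+\Big(\frac1{c_g}-\frac1c\Big)\psi(s),\qquad\bar\psi=\frac2{\tau^2}\int_0^\tau(\tau-s)\,\psi(s)\,ds .$$

Then $L_T=\bar\psi\,\Delta c/c_g$, and inserting $L_Q^2/L_T=\kappa^2L_T$ in Eq. (8) gives Eq. (11).

Equation (S7) also shows that $Q+S\mathcal E\kappa\,\bar u$ is uncorrelated with the temperature at every time. No other linear functional of the temperature history can therefore give a better bound than $\bar u$.

The canonical entries of Table I follow from Eq. (4) and the identity

$$\frac1c+\frac{(xc-c_g)^2}{c\,c_g\,\Delta c}=\frac{x^2}{c_g}+\frac{(1-x)^2}{\Delta c}.$$

For Eq. (12), suppose that at frozen structure $1/\tau=\gamma=\sum_j\omega_je^{-\beta\Delta_j}$, with temperature-independent barriers $\Delta_j$ and positive attempt frequencies satisfying $\sum_j\omega_j=1/\tau_0$. Then $\ln\gamma$ is convex in $\beta$, so that

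$$xE^*_{\rm app}=-\frac{\partial\ln\gamma}{\partial\beta}\Big|_{T_f}\le\frac{\ln\gamma(0)-\ln\gamma(\beta)}{\beta}=E^* .$$

Equality holds for a single structure-dependent barrier, as in the Adam–Gibbs description of aging [21]. It follows that $(c_g-xc)E^*_{\rm app}\ge c_gE^*_{\rm app}-cE^*$. When the right-hand side is positive, squaring and inserting in Eq. (11) gives Eq. (12). For $\ln(\tau/\tau_0)\propto1/(T-T_0)$, one has $E^*/E^*_{\rm app}=1-T_0/T$, which gives the condition quoted in the main text.

## VI. Solvable model

We set $k_B=1$. A fixed energy $E=NcT$ is shared between a fast reservoir of heat capacity $Nc_g$ and a slow one of heat capacity $N\Delta c$. If the slow reservoir holds the fraction $z$, their temperatures are

$$T_v=Tc\,(1-z)/c_g,\qquad T_f=Tc\,z/\Delta c .$$

They exchange energy through the Wright–Fisher diffusion, familiar from models of heat conduction [22]:

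$$dz=-\lambda(z-\bar z)\,dt+\sqrt{\frac{2\lambda z(1-z)}{Nc}}\;dW,\qquad\bar z=\frac{\Delta c}{c}.$$

This process is reversible with respect to the microcanonical density, which is proportional to $z^{N\Delta c-1}(1-z)^{Nc_g-1}$. The moments of this beta distribution, together with the linear drift, give for $\delta z=z-\bar z$

$$\langle\delta z(0)\,\delta z(s)\rangle=\frac{\bar z(1-\bar z)}{Nc+1}\,e^{-\lambda|s|},\qquad\langle\delta z^4\rangle=O(N^{-2}).\tag{S8}$$

Given the history of $z$, each molecule independently makes long jumps at the rate

$$\gamma(z)=\gamma_0\exp\Big[-\frac{xA}{T_v}-\frac{(1-x)A}{T_f}\Big],\qquad0\le x\le1,\quad A>0,$$

and $Q(t)$ is the fraction of molecules that have not jumped during $[0,t]$. A heat pulse adds energy to the fast reservoir. For $N\to\infty$, the noise in $z$ disappears, and the assumptions of Sec. V hold exactly, with $\mathcal E=A/T$, $F=e^{-\gamma(\bar z)t}$ and $\psi(s)=e^{-\lambda s}$.

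Let $\Lambda=\int_0^t\gamma(z(s))\,ds$. Given $\Lambda$, the number $NQ$ is binomial with probability $e^{-\Lambda}$, and hence

$$\chi_4(t)=\big\langle e^{-\Lambda}(1-e^{-\Lambda})\big\rangle+N\,\mathrm{Var}\big(e^{-\Lambda}\big).$$

The first term tends to $F(1-F)$. For the second, note that $\gamma$ has bounded first and second derivatives on $[0,1]$. Taylor's theorem then gives

$$e^{-\Lambda}=F\Big[1-\gamma'(\bar z)\int_0^t\delta z\,ds\Big]+r,\qquad|r|\le C\int_0^t\delta z^2\,ds .$$

By Eq. (S8), $N\langle r^2\rangle\to0$, so the remainder does not contribute.

Direct differentiation gives $\gamma'(\bar z)/\gamma(\bar z)=-\mathcal E\kappa\,c/c_g$. At $t=\tau$ we have $S=\gamma(\bar z)\,\tau F$, and by Eq. (S8), $N$ times the variance of $\tau^{-1}\int_0^\tau\delta z\,ds$ tends to $\bar\psi\,c_g\Delta c/c^3$. Collecting the factors,

$$\lim_{N\to\infty}\chi_4(\tau)=F(1-F)+\bar\psi\,\frac{(xc-c_g)^2}{c\,c_g\,\Delta c}\,(S\mathcal E)^2 .\tag{S9}$$

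For $x\ne c_g/c$ and fixed $\lambda\tau$, the ratio of Eq. (S9) to the bound (11) tends to one as $\mathcal E\to\infty$. For $x=c_g/c$, we have $\gamma'(\bar z)=0$, so that $\chi_4(t)\to F(1-F)\le1/4$ at all times and for every $A$.

The model shares energy conservation and reversibility with Newtonian dynamics, but it is stochastic. We do not claim that a molecular Hamiltonian attains the bound.

## VII. Order of magnitude

The following inputs are assumed values, chosen to resemble a classical model of toluene at its glass transition. They are not measurements.

Fifteen atoms per molecule give $c_g\approx45$. We further take $\Delta c=5$, $S=0.2$, $\bar\psi=0.3$, $\mathcal E=150$ and $\ln(\tau/\tau_0)=37$. Equation (12) then gives

$$\chi_4(\tau)\ge\frac{0.2^2\times0.3\times(6750-1850)^2}{50\times45\times5}\approx25 .$$

For the same inputs, the last term of Eq. (4) is 18, so the new contribution is the larger of the two.

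In Ref. [4], $N^*$ is normalized to one at 380 K, where the molecules are taken to be uncorrelated. For a sharp window this corresponds to $\max_t\chi_4=1/4$. With $T_g=117$ K and a density about 1.3 times higher than at 380 K, Eq. (3) gives

$$N^*(T_g)\approx\frac{4\times380}{117\times1.3}\,\max_t\chi_4\approx10\,\max_t\chi_4\gtrsim250,$$

which is the value quoted in the main text.
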